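\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title[Fronts of constant curvature in the sphere]{%
  A short proof of the classification of complete fronts
  of constant curvature one in the unit sphere
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\begin{document}
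\begin{abstract}
  Honda proved that a complete wave front in a sphere,
  having the same constant curvature as the sphere,
  is totally geodesic or a tube around a closed regular curve.
  We give a short and self-contained proof of this theorem.
  The point is that the non-umbilic set is the image
  of a compact set under an exponential map,
  so that it is both open and compact.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M^n$ $(n\geq2)$ be a complete hypersurface
in a simply connected space form,
and suppose that both have the same constant curvature $c\geq0$.
Two classical theorems leave little freedom for $M^n$:
\begin{itemize}
\item
for $c=0$, it is a cylinder erected on a plane curve
(Hartman--Nirenberg \cite{HN}; see also Massey \cite{Massey});
\item
for $c>0$, it is a great hypersphere (O'Neill--Stiel \cite{OS}).
\end{itemize}

The picture changes when hypersurfaces are replaced by
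{\it wave fronts}, which may have singular points.
Complete flat fronts in $\R^3$ were determined by
Murata--Umehara \cite{MU},
and those in higher dimensions by Honda \cite{Honda2}.
(For a non-zero constant principal curvature, see \cite{Honda3}.)
In the sphere $S^{n+1}(c)$ of curvature $c>0$,
Honda \cite{Honda1} expressed the hypothesis by means of the
{\it coherent tangent bundles} of Saji--Umehara--Yamada \cite{SUY0, SUY1},
and obtained the following extension of the O'Neill--Stiel theorem.
The terms are explained in Section \ref{sec:prelim}
and Definition \ref{def:tube}.

\begin{introtheorem}[\cite{Honda1}]\label{thm:main}
Let $f:M^n\rightarrow S^{n+1}(c)$ be a front
on a connected manifold of dimension $n\geq2$,
whose induced coherent tangent bundle is of space form type
with sectional curvature $c>0$.
Then one of the following holds.
\begin{itemize}
\item[(1)]
$f$ is totally geodesic,
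and is a diffeomorphism onto a great hypersphere.
\item[(2)]
$f$ has no umbilic points, and is a tube of radius $\pi/(2\sqrt{c})$
around a closed regular curve.
That is, $f=F\circ\Phi$, where
$F:S^1\times S^{n-1}\rightarrow S^{n+1}(c)$ is
the standard parametrization of such a tube, and
$\Phi:M^n\rightarrow S^1\times S^{n-1}$ is
a diffeomorphism if $n\geq3$ and a finite covering if $n=2$.
\end{itemize}
Consequently, $M^n$ is diffeomorphic to $S^n$ or to $S^1\times S^{n-1}$,
and is orientable.
\end{introtheorem}

We have made explicit two conventions which are tacit in \cite{Honda1}.
One is that $n\geq2$, the curvature condition being void for curves.
The other is that, for $n=2$, a tube may run several times
around its circles; this does occur (cf.\ Section \ref{sec:two}).

The only earlier proof that we know is the one in \cite{Honda1}.
It constructs curvature line coordinates from parallel fronts,
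extends the principal curvature map continuously to the umbilic points,
and excludes those points by taking limits of asymptotic curves.
This gives a classification of weakly complete co-orientable fronts.
The center curve is then shown to be closed by locating
the singular points of a tube with a Bishop frame,
and orientability and the non-co-orientable case
are treated by further arguments.

Our proof needs none of these steps, because it establishes compactness first.
Let $c=1$, let $\nu$ be the unit normal, and let $S_f$ be the singular set.
We show that
\begin{equation}\label{eq:key}\tag{$*$}
  \{p\in M^n\,;\,d\nu_p\neq0\}
  =\bigl\{\exp_q v\,;\,q\in S_f,\ v\in\ker d\nu_q,\ |v|\leq\pi/2\bigr\},
\end{equation}
where $\exp$ refers to the metric $\inner{df}{df}+\inner{d\nu}{d\nu}$.
The left side is open and the right side is compact.
So, unless $f$ is totally geodesic,
there are no umbilic points and $M^n$ is compact.
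The projective Gauss map then has rank one on a compact manifold,
and therefore factors through a closed curve, which is the center curve.

Several ingredients are not new.
The reduction in Lemma \ref{lem:reduction} comes from
\cite{SUY2, MU, Honda1}.
Lemma \ref{lem:geodesic} is a form of Massey's lemma
(\cite{Massey}; for fronts, \cite{MU, Honda1})
and of the completeness of nullity leaves \cite{CL, Ferus}.
That the curvature radius has a zero on each asymptotic line
is used in \cite{Honda1}, and that asymptotic lines are geodesics of
the above metric is noted, in Euclidean space, in \cite{Honda2}.
Recovering a hypersurface from its Gauss image is the idea of
the Gauss parametrization \cite{DG},
and Lemma \ref{lem:rank-one} is a standard argument
in the manner of Reeb \cite{Reeb}.
What we add is the identity \eqref{eq:key} and the shortcut it provides.
None of the results just mentioned is assumed below;
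we use only textbook facts on manifolds, geodesics and coverings.

Section \ref{sec:prelim} contains the definitions and two elementary lemmas.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.
Section \ref{sec:two}, which is not needed for the proof,
describes the coverings that appear when $n=2$.

\section{Preliminaries}
\label{sec:prelim}

After a homothety we may take $c=1$.
From now on, $S^{n+1}$ is the unit sphere of $(\R^{n+2},\inner{~}{~})$,
$M^n$ is a connected manifold without boundary, $n\geq2$,
and all maps are smooth.

\subsection{Front}
A {\it front} is a map $f:M^n\rightarrow S^{n+1}$ together with
a unit vector field $\nu:M^n\rightarrow S^{n+1}$,
defined locally and up to sign, such that
\begin{equation}\label{eq:normal}
  \inner{f}{\nu}=0,\qquad \inner{df}{\nu}=0,
\end{equation}
and such that $L:=(f,\nu)$ is an immersion into $S^{n+1}\times S^{n+1}$.
Differentiating the first equation, we also have $\inner{f}{d\nu}=0$.
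We do not assume that the sign of $\nu$ can be chosen globally.
In any case, the {\it projective Gauss map}
$G:=[\nu]:M^n\rightarrow P^{n+1}(\R)$ and the tensors
\[
  g:=\inner{df}{df},\qquad g_\#:=\inner{df}{df}+\inner{d\nu}{d\nu}
\]
are defined on all of $M^n$.
The second is a Riemannian metric, called the {\it lift metric}.
{\it Lengths, orthogonality and geodesics in $M^n$
will always refer to $g_\#$.}

The {\it singular set} $S_f$ consists of the points
where $df$ is not injective.
A point $p$ is {\it umbilic} if the linear maps $df_p$ and $d\nu_p$
are linearly dependent.

\subsection{Coherent tangent bundle of space form type}
The {\it induced coherent tangent bundle} of $f$ is the bundle
$\mathcal{E}_f:=\{f,\nu\}^\perp\subset M^n\times\R^{n+2}$,
with the metric $\inner{~}{~}$,
the connection $D$ obtained by projecting $d$ orthogonally,
and the homomorphism $df:TM^n\rightarrow\mathcal{E}_f$.
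Write $(a\wedge b)\xi:=\inner{b}{\xi}a-\inner{a}{\xi}b$
and $R^D(X,Y):=[D_X,D_Y]-D_{[X,Y]}$.

\begin{definition}[\cite{Honda1}]
The bundle $\mathcal{E}_f$ is {\it of space form type
with sectional curvature $1$} if
\begin{itemize}
\item
$f$ has {\it constant curvature $1$}, that is,
$R^D(X,Y)=df(X)\wedge df(Y)$ for all vector fields $X$, $Y$,%
\footnote{With this sign a great hypersphere has curvature $1$.
It is the sign used in the proofs of \cite{Honda1},
although the defining formula in the arXiv version
is printed with the opposite one.}
and
\item
$f$ is {\it complete}, that is, $g+T$ is a complete Riemannian metric
for some compactly supported symmetric tensor $T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduction}
A front $f$ has constant curvature $1$ if and only if
$\rank d\nu\leq1$ everywhere.
If $f$ is complete, then $S_f$ is compact and $g_\#$ is complete.
\end{lemma}

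\begin{proof}
Both $df$ and $d\nu$ take values in $\mathcal{E}_f$,
and a section $\xi$ of $\mathcal{E}_f$ satisfies
$d\xi=D\xi-\inner{\xi}{df}f-\inner{\xi}{d\nu}\nu$.
So the $\mathcal{E}_f$-component of $d(d\xi)=0$ is the Gauss equation
\[
  R^D(X,Y)=df(X)\wedge df(Y)+d\nu(X)\wedge d\nu(Y),
\]
which gives the first claim.
If $f$ is complete, the closed set $S_f$ lies in $\supp T$,
and so is compact.
Moreover $g_\#\geq\varepsilon(g+T)$ for some $\varepsilon\in(0,1]$:
on $\supp T$ by compactness, and elsewhere because $g_\#\geq g$.
Thus $g_\#$ is complete.
\end{proof}

\subsection{Map of rank one}
By the rank theorem, a map of constant rank one is locally of the form
$\gamma\circ s$, where $s$ is a coordinate function
and $\gamma$ is an embedded arc.
On a compact manifold this holds globally, in the following sense.

\begin{lemma}\label{lem:rank-one}
Let $M^n$ be compact, and let $G:M^n\rightarrow N$
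be a map of constant rank one into a manifold.
Then $G=\bar\gamma\circ\beta$, where
$\beta:M^n\rightarrow S^1$ is a submersion with connected fibers
and $\bar\gamma:S^1\rightarrow N$ is an immersion.
\end{lemma}

\begin{proof}
By the local form, the fibers of $G$ are compact hypersurfaces.
Let $B$ be the set of their connected components,
with the quotient topology, and let $C$ be one of them.
The line $dG(T_pM^n)\subset T_{G(C)}N$ is locally constant in $p\in C$,
and hence constant.
Choose a function $h$ on $N$ which vanishes at the point $G(C)$
and whose differential is non-zero on this line.
Then $u:=h\circ G$ vanishes on $C$ and has no critical points there.
So, for every small $\varepsilon>0$,
the flow of $\nabla u/|\nabla u|^2$ (in any Riemannian metric)
identifies a neighborhood of $C$ with $(-\varepsilon,\varepsilon)\times C$,
with $u$ as the first coordinate.
In this neighborhood $\ker dG\subset\ker du$,
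with equality by dimension.
Hence each slice $\{u\}\times C$ is a compact connected hypersurface
inside a fiber of $G$, and so is an element of $B$.

Thus the functions $u$ are charts of $B$.
The changes of charts are smooth, as one sees by restricting to a flow line,
and $B$ is Hausdorff since $\varepsilon$ can be taken arbitrarily small.
Being a compact connected $1$-manifold, $B$ is a circle.
The projection $\beta:M^n\rightarrow B$ is a submersion,
and the map $\bar\gamma:B\rightarrow N$ induced by $G$ has rank one.
\end{proof}

\section{Classification of complete fronts of constant curvature $1$}
\label{sec:proof}

We first define tubes, then prove \eqref{eq:key},
and finally deduce Theorem \ref{thm:main}.

\subsection{Tubes}
Let $\gamma:\R\rightarrow S^{n+1}$ be a unit speed curve
with $\gamma(s+\ell)=\pm\gamma(s)$ for some $\ell>0$ and a fixed sign.
In particular, $\gamma$ is a closed regular curve.
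For either sign, the {\it oriented} plane spanned by $\gamma$ and $\gamma'$
is $\ell$-periodic.
Its orthogonal complement is therefore an oriented vector bundle over
the circle $S^1(\ell):=\R/\ell\Z$, and so is trivial.
Let $\vect{e}_1(s),\dots,\vect{e}_n(s)$ be
an $\ell$-periodic orthonormal frame of it.

\begin{definition}[cf.\ \cite{Honda1}]\label{def:tube}
The {\it tube of radius $\pi/2$} with center curve $\gamma$ is the map
\begin{equation}\label{eq:tube}
  F:S^1(\ell)\times S^{n-1}\rightarrow S^{n+1},\qquad
  F(s,\vect{x}):=x_1\vect{e}_1(s)+\cdots+x_n\vect{e}_n(s).
\end{equation}
\end{definition}

\subsection{Asymptotic geodesics}
Let $f:M^n\rightarrow S^{n+1}$ be a complete front of constant curvature $1$,
and consider the open set
\[
  W:=\{p\in M^n\,;\,d\nu_p\neq0\}.
\]
Since $L$ is an immersion, $df$ is injective on $\ker d\nu$.
In particular, $S_f\subset W$.

By Lemma \ref{lem:reduction}, $\nu$ has constant rank one on $W$.
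So locally on $W$ we can write $\nu=\gamma(s)$,
where $s$ is a function with $ds\neq0$
and $\gamma$ is a unit speed arc in $S^{n+1}$. Set
\[
  w:=\gamma''(s),\qquad \rho:=\inner{f}{w}.
\]
The equation $ds^2=\inner{d\nu}{d\nu}$ determines $s$ locally
up to sign and an additive constant,
so $w$ and $\rho$ depend only on the choice of the sign of $\nu$.
From $\inner{f}{\nu}=\inner{f}{d\nu}=0$
and one more differentiation, we get
\begin{equation}\label{eq:dual}
  \inner{f}{\gamma(s)}=\inner{f}{\gamma'(s)}=0,\qquad
  \inner{df}{\gamma'(s)}=-\rho\,ds.
\end{equation}

\begin{lemma}\label{lem:local}
On each level set of $s$, the map $f$ is a local isometry into
the great $(n-1)$-sphere $S^{n+1}\cap\{\gamma(s),\gamma'(s)\}^\perp$.
Moreover, the zeros of $\rho$ are singular points of $f$, and
\begin{equation}\label{eq:norm}
  |d\nu|^2=\frac{1}{1+\rho^2}\qquad\text{on } W.
\end{equation}
\end{lemma}

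\begin{proof}
On a level set, $\nu$ is constant and so $g_\#=g$.
The first claim follows from \eqref{eq:dual} by dimension,
and it gives $df(\ker ds)=\{f,\gamma,\gamma'\}^\perp$.
Let $X$ be the vector orthogonal to $\ker ds$ with $ds(X)=1$.
Since $d\nu$ vanishes on $\ker ds$,
the vector $df(X)$ is orthogonal to $df(\ker ds)$.
It is also orthogonal to $f$ and to $\gamma$.
Hence, by \eqref{eq:dual},
\[
  df(X)=-\rho\,\gamma'(s),\qquad d\nu(X)=\gamma'(s).
\]
So $df(X)=0$ where $\rho=0$.
Also $|X|^2=1+\rho^2$ and $|d\nu(X)|=1$, which is \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $\sigma:\R\rightarrow M^n$ be a unit speed geodesic with
$\sigma(0)\in W$ and $d\nu(\sigma'(0))=0$.
Then $\sigma(t)\in W$ and $d\nu(\sigma'(t))=0$ for all $t$.
Moreover, $\sigma(t_0)\in S_f$ for some $t_0\in[-\pi/2,\pi/2]$.
\end{lemma}

\begin{proof}
Let $v\in\ker d\nu$ be a unit vector at a point of $W$.
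By Lemma \ref{lem:local}, $v$ is the initial velocity of a short curve,
lying in a level set of $s$, which $f$ maps to a unit speed great circle.
The isometric immersion $L$ maps this curve to a geodesic of
$S^{n+1}\times S^{n+1}$, so the curve is a geodesic of $M^n$.

Now let $I$ be the largest open interval containing $0$
with $\sigma(I)\subset W$, and choose $\nu$ continuously along $\sigma$.
The set $\{t\in I\,;\,d\nu(\sigma'(t))=0\}$ is closed in $I$,
and it is open by the previous paragraph.
Hence it is all of $I$.
By the same paragraph, on $I$ the vector $w$ is constant along $\sigma$
and $f\circ\sigma$ is a unit speed great circle.
Therefore
\[
  \rho(\sigma(t))=\inner{f(\sigma(t))}{w}=a\cos t+b\sin t\qquad(t\in I)
\]
for some constants $a$, $b$.
By \eqref{eq:norm}, $|d\nu|^2\geq1/(1+a^2+b^2)$ on $\sigma(I)$.
Since $|d\nu|^2$ is continuous on $M^n$,
the interval $I$ has no finite endpoint, that is, $I=\R$.
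Finally, $a\cos t+b\sin t$ has a zero $t_0\in[-\pi/2,\pi/2]$,
and $\sigma(t_0)\in S_f$ by Lemma \ref{lem:local}.
\end{proof}

\begin{proposition}\label{prop:compact}
Either $W$ is empty, or $W=M^n$ and $M^n$ is compact.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduction}, $\exp$ is defined on all of $TM^n$, and the set
\[
  K:=\{v\in T_qM^n\,;\,q\in S_f,\ d\nu(v)=0,\ |v|\leq\pi/2\}
\]
is compact.
Since $S_f\subset W$, Lemma \ref{lem:geodesic} gives $\exp(K)\subset W$.
Conversely, let $p\in W$.
As $n\geq2$, there is a geodesic $\sigma$
as in Lemma \ref{lem:geodesic} with $\sigma(0)=p$.
Then $v:=-t_0\,\sigma'(t_0)$ belongs to $K$, and $\exp(v)=p$.
Thus $W=\exp(K)$, which is \eqref{eq:key}.
So $W$ is a compact open subset of the connected manifold $M^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $W$ is empty.
Then $G$ is constant and $g=g_\#$,
so $f$ is a local isometry from the complete manifold $(M^n,g_\#)$
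to the great hypersphere $S^{n+1}\cap\nu^\perp$.
It is therefore a covering, and a diffeomorphism because $n\geq2$.
This is case (1).

Otherwise, by Proposition \ref{prop:compact},
$M^n$ is compact and $\rank d\nu=1$ everywhere.
There are no umbilic points,
since $d\nu\neq0$ while $df$ is injective on the non-zero space $\ker d\nu$.
Write $G=\bar\gamma\circ\beta$ as in Lemma \ref{lem:rank-one},
and parametrize the circle as $S^1(\ell)$ by the arclength of $\bar\gamma$.
A lift $\gamma:\R\rightarrow S^{n+1}$ of $\bar\gamma$ has unit speed
and satisfies $\gamma(s+\ell)=\pm\gamma(s)$.
Let $F$ be its tube \eqref{eq:tube}.
Locally $\nu=\pm\gamma(\beta)$,
so $f$ is orthogonal to $\gamma(\beta)$ and $\gamma'(\beta)$
by \eqref{eq:dual}.
Hence
\[
  \Phi:=\bigl(\beta,\
  (\inner{f}{\vect{e}_1(\beta)},\dots,\inner{f}{\vect{e}_n(\beta)})\bigr)
\]
maps $M^n$ into $S^1(\ell)\times S^{n-1}$, and $f=F\circ\Phi$.

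Both $f$ and $G$ factor through $\Phi$, and $L$ is an immersion.
So $\Phi$ is an immersion of a compact $n$-manifold
into a connected $n$-manifold, and thus a finite covering.
The preimage of $\{s\}\times S^{n-1}$ is $\beta^{-1}(s)$, which is connected.
If $n\geq3$, then $S^{n-1}$ is simply connected,
so $\Phi$ has one sheet and is a diffeomorphism.
If $n=2$, then $M^2$ is a finite covering of a torus, and so is a torus.
This is case (2), and in all dimensions
$M^n$ is diffeomorphic to $S^1\times S^{n-1}$.
\qed

\begin{remark}
If $f$ is an immersion, then $K$ is empty, and so is $W$.
Thus the O'Neill--Stiel theorem for hypersurfaces
is the case $S_f=\emptyset$ of \eqref{eq:key}.
\end{remark}

\section{The case of $n=2$}
\label{sec:two}

For surfaces, the covering $\Phi$ has a simple normal form,
and it cannot be removed from the statement.

\begin{proposition}
Up to a diffeomorphism of the domain,
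the complete fronts of constant curvature $1$ in $S^3$
which are not totally geodesic are exactly the maps
\begin{equation}\label{eq:k-tube}
  f(s,t)=(\cos kt)\,\vect{e}_1(s)+(\sin kt)\,\vect{e}_2(s)
  \qquad\bigl((s,t)\in S^1(\ell)\times S^1(2\pi)\bigr),
\end{equation}
with normal $\nu=\pm\gamma(s)$.
Here $\gamma$, $\vect{e}_1$, $\vect{e}_2$ are
as in Definition \ref{def:tube},
and $k$ is a positive integer determined by the front.
\end{proposition}

\begin{proof}
Let $f=F\circ\Phi$ be as in the proof of Theorem \ref{thm:main},
and let $H\subset\Z^2$ be the subgroup corresponding to the covering $\Phi$.
As $\Phi^{-1}(\{s\}\times S^1)$ is connected,
$\{0\}\times\Z$ acts transitively on $\Z^2/H$.
So $H$ is generated by $(1,m)$ and $(0,k)$
for some integers $m$ and $k\geq1$,
and $\Phi$ is equivalent to $(s,t)\mapsto(s,\,kt+2\pi ms/\ell)$.
Rotating the frame by the angle $2\pi ms/\ell$ gives \eqref{eq:k-tube}.

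Conversely, the map \eqref{eq:k-tube} is orthogonal to
$\gamma$ and $\gamma'$, so $\nu=\gamma(s)$ satisfies \eqref{eq:normal}.
Since $\nu_s\neq0$, $\nu_t=0$ and $f_t\neq0$,
it is a front with $\rank d\nu=1$.
It has constant curvature $1$ by Lemma \ref{lem:reduction},
and it is complete because its domain is compact.
Finally, $k$ is the number of times that $f$ wraps
a component of a fiber of $G$ around a great circle.
\end{proof}

\end{document}
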